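\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\LH}{\mathsf{H}}
\newcommand{\Ploc}{\mathbf{Pic}^{\mathrm{loc}}_{X,Z}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\coker}{coker}
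\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}

\title{The local Picard functor over a general base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the local Picard schemes of a flat family of isolated normal singularities of dimension at least three are the fibres of a group algebraic space over the base. For families of arbitrary singularities of depth at least two, we give a necessary and sufficient condition for representability. This extends a theorem of Boutot from a field to a general base. The main step is to show that the local cohomology functor containing the obstructions is a subfunctor of a coherent functor.
\end{abstract}
\maketitle

\section*{Introduction}

By a \emph{family of germs} over a scheme $S$ we mean a flat, finitely presented morphism of schemes $f\colon X\to S$, together with a closed subscheme $Z\subseteq X$ that is finite and finitely presented over $S$, such that $\depth \Orb_{X_{f(z)},z}\geq 2$ for all $z\in Z$. Let $j\colon U\to X$ be the complement of $Z$. The \emph{local Picard functor} assigns to an $S$-scheme $T$ the group
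\[
\Ploc(T)=\Gamma(X_T,R^1j_{T*}\Gm).
\]
Thus it classifies line bundles on $U_T$, \'etale locally along $Z_T$. The problem we settle is whether this functor is representable. For isolated singularities the answer is the following.

\begin{mainthm}\label{thm:isolated}
Let $(X,Z)$ be a family of germs over an arbitrary scheme $S$. Suppose that $U\to S$ is smooth of relative dimension at least $3$, or that its fibres are local complete intersections of dimension at least $4$ at every point. Then $\Ploc$ is a quasi-separated commutative group algebraic space, locally of finite presentation over $S$.
\end{mainthm}

Grothendieck asked for a local counterpart of the theory of the Picard scheme in \cite[XIII, \S5]{SGA2}. Over a field, such a theory was built by Boutot \cite{Bou78}. He proved that the local Picard functor of a local ring of depth at least $2$ is representable when its tangent space, the second local cohomology module, has finite length. The global Picard functor is representable in families \cite{Art69}, but we know of no earlier result of this kind for the local one over a base of positive dimension.

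One might expect it to suffice that every fibre satisfies Boutot's condition. This is false, even for families of threefold hypersurfaces (Example \ref{ex:nodes}). The failure is caused by singular points of nearby fibres that run into $Z$. To state the correct condition, for $x\in X$ with image $s\in S$ put
\[
r(x)=\depth\Orb_{X_s,x}+\trdeg(\kappa(x)/\kappa(s)).
\]

\begin{mainthm}\label{thm:criterion}
Let $(X,Z)$ be a family of germs over an excellent scheme $S$. Then $\Ploc$ is an algebraic space if and only if the following two conditions hold.
\begin{itemize}
\item[(D)] If $x\in U$ specializes to a point of $Z$, then $r(x)\geq 3$.
\item[(E)] Let $R$ be a complete discrete valuation ring over $S$, and $z$ a closed point of $Z_R$. Let $W\subseteq \spec\widehat{\Orb}_{X_R,z}$ be a closed subset that contains the preimage of $Z$ and meets the closed fibre only in $z$. Then every line bundle on the complement of $W$ extends to a line bundle on the preimage of $U$.
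\end{itemize}
In this case $\Ploc$ is quasi-separated and locally of finite presentation over $S$, and its fibres are schemes.
\end{mainthm}

Condition (E) can often be checked on the fibres. Recall that a noetherian local ring is \emph{parafactorial} if it has depth at least $2$ and its punctured spectrum has trivial Picard group. We call $x\in X$ \emph{geometrically parafactorial} if $\widehat{\Orb}_{X_\Omega,x'}$ is parafactorial for every algebraically closed field $\Omega$ and every $\Omega$-point $x'$ of $X$ with image $x$.

\begin{mainthm}\label{thm:fibrewise}
In the situation of Theorem \ref{thm:criterion}, suppose that \textup{(D)} holds. Suppose also that every point of $U$ that is closed in its fibre and specializes to a point of $Z$ is geometrically parafactorial. Then \textup{(E)} holds.
\end{mainthm}

Over a field, (D) is Boutot's condition and the second hypothesis is empty. We thus recover his theorem for schemes of finite type. Condition (D) always fails when a fibre has dimension two at a point of $Z$, so the dimension bound for smooth $U$ in Theorem \ref{thm:isolated} is sharp.

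The main difficulty over a base is openness of versality. The obstructions to deforming a local class lie in $H^3_Z(X,\Orb_X\otimes M)$, and this module need not be finitely generated over the base, even when $X$ is smooth. We use local duality to embed it, functorially in $M$, in a functor that is coherent in the sense of Auslander \cite{Aus66}. That functor is built from infinitely generated modules, which Hall's algebraicity criterion \cite{Hal17} allows.

The space $\Ploc$ need not be separated (Example \ref{ex:segre}). Its quasi-separatedness nevertheless gives the following finiteness result.

\begin{mainthm}\label{thm:lefschetz}
Suppose that the conditions of Theorem \ref{thm:criterion} hold. Let $R$ be a reduced noetherian local ring over $S$. Then the classes in $\Ploc(R)$ that vanish at the closed point and at all generic points of $\spec R$ form a finite group. This group is trivial in residue characteristic $0$, and is a $p$-group in residue characteristic $p>0$.
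\end{mainthm}

Our last result is global. When $X$ has geometrically normal fibres and $U$ is smooth, it places the Weil divisor class groups of the fibres in one algebraic family.

\begin{mainthm}\label{thm:global}
Suppose that the conditions of Theorem \ref{thm:criterion} hold and that $f$ is proper. Then the stack assigning to an $S$-scheme $T$ the groupoid of line bundles on $U_T$ is algebraic and locally of finite presentation over $S$.
\end{mainthm}

\subsection*{Relation with other work}
The closest earlier work is \cite{Bou78}. We follow it in combining an Artin-type criterion with Elkik's algebraization theorem \cite{Elk73}. The Mittag-Leffler argument in Lemma \ref{lem:algebraize} is Grothendieck's method from \cite[$0_{\mathrm{III}}$.13.7]{EGA} and \cite[IX]{SGA2}. Lemma \ref{lem:RS} is a form of the Ramanujam--Samuel theorem \cite[IV.21.14.1]{EGA}; see also \cite{Bou78}. We take the basic facts about coherent functors from \cite{Aus66,Hal14}. The technique of using duality to express a cohomology functor as a $\Hom$-functor out of a complex is used in \cite{Hal14} for proper morphisms.

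Koll\'ar has studied maps between local Picard groups \cite{Kol13,Kol16}, and the locus over which a given family of divisors is Cartier \cite{Kol23}. His Lefschetz conjecture from \cite{Kol13} concerns the restriction of local Picard groups to a Cartier divisor of depth at least $2$. For excellent normal local rings of dimension at least $4$ containing a field, Bhatt and de Jong \cite{BdJ14} proved that the kernel of this map is zero in characteristic $0$ and is $p$-power torsion in characteristic $p$. When the divisor is a fibre with an isolated singularity, Theorem \ref{thm:lefschetz} gives another proof (Corollary \ref{cor:lefschetz}). That proof also applies in mixed characteristic, and it shows that the kernel is finite.

Our base may have mixed characteristic. We do not treat the different problem of putting an algebraic structure on the Picard group of a single local ring of mixed characteristic.

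\subsection*{Assumptions, conventions, and notations}
Algebraic spaces and stacks are as in \cite{Stacks}, with no separation hypotheses. Cohomology is \'etale cohomology. Except in the proof of Theorem \ref{thm:isolated}, $(X,Z)$ is a family of germs over an excellent scheme $S$, and we write $P=\Ploc$. For a local ring $(R,\fm)$ we put $R_i=R/\fm^{i+1}$. For an ideal $I$, we write $\Gamma_I$ for the submodule of elements killed by a power of $I$.

\tableofcontents

\section{Local Picard functors}\label{sec:basic}

In this section we record the formal properties of $P$. We begin with two facts about depth.

\begin{lem}\label{lem:depth}
\begin{enumerate}
\item The function $r$ is lower semicontinuous and is compatible with base change.
\item Let $Y$ be a closed subset of an open subscheme $X'\subseteq X$, with $\depth\Orb_{X_{f(y)},y}\geq n$ for all $y\in Y$. Then $\mathcal{H}^i_Y(\Orb_{X'}\otimes M)=0$ for all $i<n$ and all quasicoherent $\Orb_S$-modules $M$.
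\end{enumerate}
\end{lem}
\begin{proof}
For (1), we may take $S=\spec A$ and $X=\spec B$, with $B$ a quotient of $Q=A[x_1,\dots,x_n]$. By flatness, a minimal free resolution of $B_x$ over $Q_x$ remains one on the fibre. The Auslander--Buchsbaum formula therefore gives
\begin{equation}\label{eq:pd}
\pd_{Q_x}B_x=n-r(x).
\end{equation}
Projective dimension is upper semicontinuous, and on a fibre it is unchanged by extension of the ground field.

For (2), we may assume that $M$ is coherent. Then $\Orb_{X'}\otimes M$ has depth at least $n$ along $Y$ by \cite[IV.6.3.1]{EGA}, and \cite[III.3.3]{SGA2} applies.
\end{proof}

In particular, $\Orb_{X_T}=j_{T*}\Orb_{U_T}$ for every $S$-scheme $T$, and so $\Gm=j_{T*}\Gm$. It follows that
\begin{equation}\label{eq:supports}
H^0_{Z_T}(X_T,\Gm)=H^1_{Z_T}(X_T,\Gm)=0,\qquad P(T)=H^2_{Z_T}(X_T,\Gm).
\end{equation}
By its definition, $P$ is an \'etale sheaf whose formation commutes with base change. It is unchanged when $X$ is replaced by an open neighbourhood of $Z$, and it turns a disjoint union decomposition of $Z$ into a product. By \eqref{eq:supports} and \cite[VII.5.9]{SGA4}, applied to $X_T$ and $U_T$, it preserves filtered colimits of rings.

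When $S=\spec A$ and $M$ is an $A$-module, we put
\[
\LH^i(M)=H^i_Z(X,\Orb_X\otimes_AM).
\]

\begin{lem}\label{lem:deform}
Let $S=\spec A$.
\begin{enumerate}
\item For a square-zero extension of $A$-algebras $R'\to R$ with kernel $M$, there is an exact sequence, natural in the extension:
\[
0\to \LH^2(M)\to P(R')\to P(R)\xrightarrow{\partial}\LH^3(M).
\]
\item Let $C\to R\leftarrow R'$ be maps of $A$-algebras, the second surjective with nilpotent kernel. Then $P(C\times_RR')=P(C)\times_{P(R)}P(R')$.
\end{enumerate}
\end{lem}
\begin{proof}
By flatness there is an exact sequence of \'etale sheaves
\[
0\to\Orb_X\otimes_AM\to\Orb_{X_{R'}}^\times\to\Orb_{X_R}^\times\to 1.
\]
Taking cohomology with supports and using \eqref{eq:supports} gives (1).

For (2), by induction we may assume that $R'\to R$ has square-zero kernel $M$. Then $C\times_RR'\to C$ is also a square-zero extension with kernel $M$. The map between the two sequences from (1) is the identity on $\LH^2(M)$ and on $\LH^3(M)$. Its middle square is therefore cartesian.
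\end{proof}

\begin{lem}\label{lem:hensel}
Let $R$ be a henselian noetherian local ring over $S$. For a closed point $z$ of $Z_R$, let $U^h_z\subseteq\spec\Orb^h_{X_R,z}$ be the preimage of $U$. There is a natural exact sequence
\[
0\to\prod_z\Pic(U_z^h)\to P(R)\to\prod_z\Br(\kappa(z)).
\]
\end{lem}
\begin{proof}
The scheme $Z_R$ is finite over $R$, so it is the disjoint union of its henselizations at its closed points. By excision, $P(R)$ is the product of the groups $H^2_Z(\spec\Orb^h_{X_R,z},\Gm)$. Now use the long exact sequence of cohomology with supports. A local ring has trivial Picard group, and $H^2(\Orb^h_{X_R,z},\Gm)=\Br(\kappa(z))$ by \cite[Thm.~11.7]{Gro68}.
\end{proof}

\section{Coherence of local cohomology functors}\label{sec:coherent}

Let $A$ be a ring. An additive functor on $A$-modules is \emph{coherent} if it has the form
\[
M\mapsto\coker\bigl(\Hom_A(K_2,M)\to\Hom_A(K_1,M)\bigr)
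\]
for a map of $A$-modules $K_1\to K_2$. No finiteness is required of $K_1$ or $K_2$. We need two facts from \cite[\S3]{Hal14}. First, $M\mapsto H^i(\Hom_A(K^\bullet,M))$ is coherent for every complex of $A$-modules $K^\bullet$. Second, a coherent functor remains coherent when restricted to the modules over an $A$-algebra.

\begin{prop}\label{prop:coherent}
Let $S=\spec A$, $X=\spec B$ and $Z=V(I)$, and suppose that $r\geq 2$ on $X$. There is a finitely generated $B$-module $N$, with support $\{x: r(x)=2\}$, such that the following hold.
\begin{enumerate}
\item There is a $B$-linear isomorphism $\LH^2(M)\cong\Gamma_I\Hom_A(N,M)$, natural in $M$.
\item If $r\geq 3$ on $U$, then $N$ is finite over $A$, we have $\LH^2\cong\Hom_A(N,-)$, and $\LH^3$ is a subfunctor of a coherent functor.
\item If $\LH^2$ is a quotient of $\Hom_A(K,-)$ for some $A$-module $K$, then \textup{(D)} holds.
\end{enumerate}
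\end{prop}
\begin{proof}
Write $B$ as a quotient of $Q=A[x_1,\dots,x_n]$ with $n\geq 3$. By \eqref{eq:pd}, $B$ has a resolution
\[
0\to G_{n-2}\to\dots\to G_0
\]
by finitely generated projective $Q$-modules. Let $G_i^\vee=\Hom_Q(G_i,Q)$ and put
\[
N=\Ext^{n-2}_Q(B,Q)=\coker(G_{n-3}^\vee\to G_{n-2}^\vee).
\]
By \eqref{eq:pd} and Nakayama's lemma, $N$ has the stated support.

Since $Z$ is finite over $A$, there are nonconstant monic polynomials $y_i\in A[x_i]$ whose images lie in $I$. Let $J=(y_1,\dots,y_n)\subseteq Q$ and $Q_m=Q/(y_1^m,\dots,y_n^m)$. Then $Q_m$ is a finite free $A$-module. The local cohomology of $Q\otimes_AM$ with respect to $J$ is concentrated in degree $n$. There it equals $\varinjlim Q_m\otimes_AM$, with transition maps given by multiplication by $y_1\cdots y_n$. The residue pairing
\[
(a,b)\mapsto\operatorname{Res}\frac{ab\,dx_1\cdots dx_n}{y_1^m\cdots y_n^m}
\]
identifies $Q_m$ with $\Hom_A(Q_m,A)$. It identifies the transition maps with the duals of the projections $Q_{m+1}\to Q_m$. Hence
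\[
H^n_J(Q\otimes_AM)\cong\Gamma_JD,\qquad\text{where } D=\Hom_A(Q,M).
\]
As $B$ is $A$-flat, $G_\bullet\otimes_AM$ is a resolution of $B\otimes_AM$. We obtain natural isomorphisms
\begin{equation}\label{eq:duality}
H^i_J(B\otimes_AM)\cong H_{n-i}(G_\bullet\otimes_Q\Gamma_JD).
\end{equation}
This module is zero for $i<2$. For $i=2$ it is $\Hom_Q(N,\Gamma_JD)=\Gamma_J\Hom_A(N,M)$. Since $Z\subseteq V(J)$, it follows that $\LH^2(M)=\Gamma_IH^2_J(B\otimes_AM)$. This proves (1).

In the situation of (2), $N$ is killed by a power of $I$. This gives the first two assertions. The points of $V(J)\cap U$ are closed in their fibres, so the fibres have depth at least $3$ there. By Lemma \ref{lem:depth}(2), $H^2_{V(J)\cap U}(U,\Orb_U\otimes M)=0$. Therefore
\[
\LH^3(M)\to H^3_J(B\otimes_AM)
\]
is injective. Now let $C=D/\Gamma_JD$. We have $\Gamma_JC=0$, while a power of $J$ kills $N$. Thus
\[
H_{n-2}(G_\bullet\otimes_QC)=\Hom_Q(N,C)=0.
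\]
By \eqref{eq:duality} and the long exact homology sequence, $H^3_J(B\otimes_AM)$ embeds naturally in
\[
H_{n-3}(G_\bullet\otimes_QD)=H_{n-3}(\Hom_A(G_\bullet^\vee,M)).
\]
The last expression is a coherent functor of $M$. This proves (2).

For (3), let $\eta\in\LH^2(K)$ be the image of the identity of $K$, and choose $c$ with $I^c\eta=0$. Every element of every $\LH^2(M)$ is the image of $\eta$ under a $B$-linear map, so $I^c\LH^2(M)=0$. Let $\fq\supseteq I$ be a prime of $B$, and take $M=N_\fq/\fq^mN_\fq$. The canonical map $N\to M$ lies in $\Gamma_I\Hom_A(N,M)$, so by (1) it is killed by $I^c$. Thus $I^cN_\fq\subseteq\fq^mN_\fq$ for all $m$, and so $I^cN_\fq=0$. Hence no point of $U$ that specializes to $\fq$ lies in the support of $N$.
\end{proof}

Over a field, part (1) says that $H^2_z(\Orb_X)$ is the Matlis dual of $N_z$. So in that case (D) says exactly that $H^2_z(\Orb_X)$ has finite length for all $z\in Z$. Condition (D) is stable under base change by Lemma \ref{lem:depth}(1). It therefore implies this finiteness for every fibre.

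\section{Line bundles on formal punctured spectra}\label{sec:formal}

This section consists of three lemmas in local algebra. The first will be used repeatedly.

\begin{lem}\label{lem:descent}
Let $B\to B'$ be a flat local homomorphism of noetherian local rings. Let $V\subseteq\spec B$ be open, with $\Gamma(V,\Orb)=B$, and let $V'$ be its preimage in $\spec B'$. Then $\Pic(V)\to\Pic(V')$ is injective.
\end{lem}
\begin{proof}
If $L$ becomes trivial on $V'$, then $\Gamma(V,L)\otimes_BB'\cong B'$ by flat base change. So $\Gamma(V,L)$ is free of rank one. The sheaf associated with this module restricts to $L$ on $V$.
\end{proof}

\begin{notn}\label{notn:large}
Let $(R,\fm,k)\to(B,\fn)$ be a flat local homomorphism of complete noetherian local rings. Put $B_i=B\otimes_RR_i$, and assume that $\depth B_0\geq 2$. Let $V_i$ be the punctured spectrum of $B_i$. An open subset $V\subseteq\spec B$ is \emph{large} if $V\cap\spec B_0=V_0$.
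\end{notn}

The ideal of the complement of a large open set $V$ contains a $B_0$-regular sequence of length two. By flatness, this sequence is regular on $B$ and on each $B_i$. Hence
\[
\Gamma(V,\Orb)=B\qquad\text{and}\qquad\Gamma(V_i,\Orb)=B_i.
\]

A vector bundle on a quasi-affine scheme is generated by finitely many global sections. Applying this twice and dualizing, we see that a line bundle $L$ on such a scheme fits into an exact sequence
\begin{equation}\label{eq:copresent}
0\to L\to\Orb^a\to\Orb^b
\end{equation}
in which both maps have locally free cokernel. The sequence remains exact after any base change.

\begin{lem}\label{lem:unique}
Let $L$ be a line bundle on a large open set $V$.
\begin{enumerate}
\item If $L|_{V_i}$ is trivial for all $i$, then $L$ is trivial.
\item If $\depth B_0\geq 3$ and $L|_{V_0}$ is trivial, then $L$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
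By \eqref{eq:copresent} and the equality $B=\varprojlim B_i$, we have $\Gamma(V,L)=\varprojlim\Gamma(V_i,L)$. The same holds for $L^{-1}$. In (1), the trivializations of $L|_{V_i}$ form a torsor under $B_i^\times$, and $B_{i+1}^\times\to B_i^\times$ is surjective. So we can choose the trivializations compatibly. They and their inverses give sections of $L$ and $L^{-1}$ whose product is $1$.

In (2), we have $H^1(V_0,\Orb)=H^2_\fn(B_0)=0$. So each map $\Pic(V_{i+1})\to\Pic(V_i)$ is injective, and (1) applies.
\end{proof}

\begin{lem}\label{lem:algebraize}
Suppose that $H^2_\fn(B_0)$ has finite length. Let $L_i$ be line bundles on $V_i$ with $L_{i+1}|_{V_i}\cong L_i$. Then there are a large open set $V$ and a line bundle $L$ on $V$ such that $L|_{V_i}\cong L_i$ for all $i$.
\end{lem}
\begin{proof}
Fix the isomorphisms $L_{i+1}|_{V_i}\cong L_i$, and put $H=H^1(V_0,L_0)$. Take a sequence \eqref{eq:copresent} for $L_0$. Then $H$ lies in an exact sequence between $\Gamma(V_0,\Orb^a/L_0)\subseteq B_0^b$ and $H^2_\fn(B_0)^a$. So $H$ is finitely generated. It is supported at $\fn$, and therefore has finite length.

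Write $\gr^i=\fm^i/\fm^{i+1}$. For $i\geq 1$, the sequence $0\to L_0\otimes_k\gr^i\to L_i\to L_{i-1}\to 0$ has a connecting map
\[
\delta_i\colon\Gamma(L_{i-1})\to H\otimes_k\gr^i.
\]
Let $N_i$ be its image. Multiplication by $\alpha\in\fm^d$ defines a map $L_{i-1}\to L_{i+d-1}$, and $\delta_{i+d}(\alpha u)=\bar\alpha\,\delta_i(u)$. Thus $\bigoplus N_i$ is a graded submodule of $H\otimes_k\gr R$, which is a finitely generated module over the noetherian ring $B_0\otimes_k\gr R$. Hence there is $c\geq 1$ such that $N_i=\gr^{i-c}\cdot N_c$ for all $i>c$.

Let $i>c$. It follows that any section of $L_{i-1}$ can be made to lift to $L_i$ by subtracting a sum of terms $\alpha u$, with $\alpha\in\fm^{i-c}$ and $u\in\Gamma(L_{c-1})$. This correction does not change its image in $L_{i-c-1}$. Start with a section of $L_c$, and correct and lift repeatedly. The process converges to an element of $\varprojlim\Gamma(L_i)$ with the same image in $\Gamma(L_0)$.

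So $\varprojlim\Gamma(L_i)$ and $\Gamma(L_c)$ have the same image in $\Gamma(L_0)$. This image has finite colength, because $N_1,\dots,N_c$ have finite length. It therefore generates $L_0$ on $V_0$. Choose $s_1,\dots,s_a\in\varprojlim\Gamma(L_i)$ that generate $L_0$, and hence every $L_i$. In the same way, choose $t_1,\dots,t_b\in\varprojlim\Gamma(L_i^{-1})$ that generate every $L_i^{-1}$.

The products $t_us_v$ lie in $\varprojlim B_i=B$ and form a matrix $e\colon B^a\to B^b$. On $V_i$, this matrix is the composite of a surjection $\Orb^a\to L_i$ and a locally split injection $L_i\to\Orb^b$. So its $2\times 2$ minors vanish in every $B_i$, and hence in $B$. Let $V$ be the set of primes other than $\fn$ at which some entry of $e$ is a unit. Then $V$ is large, and $e$ has constant rank one on $V$. Its image is a line bundle whose formation commutes with base change, and this is the required $L$.
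\end{proof}

\section{Effectivity}\label{sec:effective}

Lemma \ref{lem:algebraize} gives no control on the large open set $V$. In this section we use (D) and (E) to enlarge it.

\begin{notn}\label{notn:W}
Let $R$ be a complete noetherian local ring over $S$, let $z$ be a closed point of $Z_R$, and put $B=\widehat{\Orb}_{X_R,z}$. We are then in the situation of Notation \ref{notn:large}, and the preimage $U_B\subseteq\spec B$ of $U$ is large. Let $V\subseteq U_B$ be large, with complement $W$ in $\spec B$, and let $L$ be a line bundle on $V$. We say that $L$ \emph{extends over} $w\in W$ if $\Gamma(V,L)_w$ is free of rank one. Since $\Gamma(V,\Orb)=B$, the line bundle $L$ extends to $U_B$ if and only if it extends over every point of $W\cap U_B$. If $w\in W$ lies over $\fq\in\spec R$, we write $F_w$ for the completion of $B_w/\fq B_w$.
\end{notn}

\begin{lem}\label{lem:fibre}
\begin{enumerate}
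\item The set $W$ is finite over $R$. If $w\in W$ has image $x\in X_R$, then $x$ is closed in its fibre, and $\Orb_{X_R,x}\to B_w$ is an isomorphism on completions.
\item Suppose that \textup{(D)} holds and that $w\in W\cap U_B$. Then $L$ extends over $w$ if and only if it is trivial on the punctured spectrum of $F_w$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $J$ be the ideal of $W$, and let $\spec C\subseteq X_R$ be an affine neighbourhood of $z$. The ring $B/(J+\fm B)$ is a finite $k$-algebra and a quotient of $C$. As $R$ is complete, $B/J$ is finite over $R$. By Nakayama's lemma, $B/J=C/J'$ for an ideal $J'$. Each $C/J'^m$ is local and finite over $R$, hence complete, so it equals $B/J'^mB$. Taking $m=1$ shows that $J'B=J$. Thus $C/J'^m=B/J^m$ for all $m$, which proves (1).

By (1), $w$ is isolated in its fibre of $W$. So the preimage of $V$ in $\spec F_w$ is the punctured spectrum, and the condition in (2) is clearly necessary. Conversely, the image of $w$ in $X$ lies in $U$ and specializes to a point of $Z$. Hence $\depth F_w\geq 3$ by (1), (D) and Lemma \ref{lem:depth}(1). Apply Lemma \ref{lem:unique}(2) to the map of completions of $R_\fq\to B_w$, and then Lemma \ref{lem:descent}. We find that $L$ is trivial on $V\cap\spec B_w$, so it extends over $w$.
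\end{proof}

\begin{lem}\label{lem:extend}
If \textup{(D)} and \textup{(E)} hold, then $L$ extends to $U_B$.
\end{lem}
\begin{proof}
Let $w\in W\cap U_B$. Choose a complete discrete valuation ring $R'$ and an injective local homomorphism $B/w\to R'$ \cite[II.7.1.7]{EGA}. This makes $R'$ an $R$-algebra and defines a section of $X_{R'}$. The closed point $z'$ of the section lies over $z$. Put $B'=\widehat{\Orb}_{X_{R'},z'}$. The preimage of $V$ in $\spec B'$ is large, because $z$ is closed in its fibre. The generic point $w'\in\spec B'$ of the section maps to $w$.

By (E), the pullback of $L$ extends over $w'$. It is thus trivial on the punctured spectrum of $F_{w'}$. By Lemma \ref{lem:fibre}(1), $F_w\to F_{w'}$ is the map of completed local rings at closed points induced by an extension of the ground field. So it is flat and local, and the preimage of the punctured spectrum is the punctured spectrum. By Lemma \ref{lem:descent}, $L$ is trivial on the punctured spectrum of $F_w$. Now apply Lemma \ref{lem:fibre}(2).
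\end{proof}

We will use Elkik's theorem in the following form \cite[Thm.~3]{Elk73}. Let $(C,I)$ be a noetherian henselian pair with $I$-adic completion $\widehat C$. Then every finitely generated $\widehat C$-module that is locally free away from $V(I)$ is the completion of a finitely generated $C$-module.

\begin{prop}\label{prop:effective}
For a complete noetherian local ring $R$ over $S$, the map
\[
\rho_R\colon P(R)\to\varprojlim P(R_i)
\]
is injective. It is bijective if \textup{(D)} and \textup{(E)} hold. If $P$ is an algebraic space, then \textup{(E)} holds.
\end{prop}
\begin{proof}
Let $z$ be a closed point of $Z_R$ and $I$ the ideal of $Z$. The rings $\Orb^h_{X_R,z}/I^m$ are finite over $R$, so the $I$-adic completion of $\Orb^h_{X_R,z}$ is $B=\widehat{\Orb}_{X_R,z}$. By Elkik's theorem and Lemma \ref{lem:descent}, $\Pic(U_z^h)=\Pic(U_B)$. Let $P'(R)$ be the product of these groups over all $z$. By Lemma \ref{lem:hensel}, $P'(R)$ is the kernel of $P(R)\to\prod_z\Br(\kappa(z))$. The same holds for each $R_i$, with the same target. In particular, $P'(R)$ is the preimage of $P'(R_0)$ in $P(R)$.

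By Lemma \ref{lem:unique}(1), the map $P'(R)\to\varprojlim P'(R_i)$ is injective. Hence so is $\rho_R$. This has the following consequence. Let $R'$ be a finite \'etale Galois local extension of $R$, and suppose that a system $(\xi_i)\in\varprojlim P(R_i)$ comes from $\xi'\in P(R')$ after pullback. Then $\xi'$ is Galois invariant, since $\rho_{R'}$ is injective. So it descends to a preimage of $(\xi_i)$ in $P(R)$. We may therefore replace $R$ by such an extension when showing that $(\xi_i)$ lies in the image of $\rho_R$.

Assume (D) and (E). Over a separable closure of $k$, the residue fields of $Z$ are separably closed. So, after a finite Galois extension, the Brauer classes of $\xi_0$ vanish. Then $\xi_i\in P'(R_i)$ for all $i$. By (D), the modules $H^2_\fn(B_0)$ have finite length. At each $z$, Lemma \ref{lem:algebraize} algebraizes the system on a large open set, which we may shrink to lie in $U_B$. Lemma \ref{lem:extend} extends the resulting line bundle to $U_B$. Thus $\rho_R$ is surjective.

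Finally, assume that $P$ is an algebraic space. Then $\rho_R$ is again surjective. Indeed, after a finite Galois extension $\xi_0$ lifts to an affine \'etale chart of $P$. The whole system then lifts, and defines an $R$-point of the chart. Now let $L$ be as in Notation \ref{notn:W}. Its restrictions to the $V_i$ define an element of $\varprojlim P'(R_i)$, which we take to be trivial at the closed points other than $z$. This element comes from $P'(R)$, so there is a line bundle $L'$ on $U_B$ with the same restrictions as $L$. By Lemma \ref{lem:unique}(1), $L'|_V\cong L$. This proves (E).
\end{proof}

\section{Representability}\label{sec:represent}

We use the following special case of Hall's criterion. Here $\Exal_A(R,M)$ denotes the group of square-zero extensions of the $A$-algebra $R$ by the $R$-module $M$, and $R[M]$ is the trivial extension.

\begin{thm}[{\cite[Thm.~A]{Hal17}}]\label{thm:hall}
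Let $A$ be an excellent ring and $F$ an \'etale sheaf of sets on $A$-schemes. Then $F$ is an algebraic space, locally of finite presentation over $A$, provided that the following hold.
\begin{enumerate}
\item $F$ preserves filtered colimits of $A$-algebras.
\item $F(C\times_RR')=F(C)\times_{F(R)}F(R')$ whenever $R'\to R$ is surjective with nilpotent kernel.
\item $F(R)=\varprojlim F(R_i)$ for every complete noetherian local $A$-algebra $R$.
\item For every $A$-algebra $R$ of finite type and every $\xi\in F(R)$:
\begin{enumerate}
\item the functor sending an $R$-module $M$ to the fibre of $F(R[M])\to F(R)$ over $\xi$ is coherent;
\item there is a natural transformation from $\Exal_A(R,-)$ to a coherent functor, whose kernel consists of the extensions over which $\xi$ lifts.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Algebraicity of $P$ and condition (D) are \'etale local on $S$, and (E) is stable under base change. Fix $s\in S$. On passing to an \'etale neighbourhood of $s$, we may write $Z$ as a disjoint union of subschemes $Z_\alpha$, each with a single point over $s$. Choose an affine neighbourhood $X_\alpha$ of this point that misses the other pieces and on which $r\geq 2$. If (D) holds, the irreducible components of $\{r\leq 2\}$ that are not contained in $Z$ are disjoint from $Z$. In that case we can also arrange that $r\geq 3$ on $X_\alpha\setminus Z_\alpha$. Since $Z$ is finite over $S$, we may shrink $S$ so that $S=\spec A$ and $Z_\alpha\subseteq X_\alpha$. Then $P$ and $\LH^i$ are the products of the corresponding functors for the pairs $(X_\alpha,Z_\alpha)$, and Proposition \ref{prop:coherent} applies to each pair.

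Suppose that $P$ is an algebraic space, with zero section $e$. Then (E) holds by Proposition \ref{prop:effective}. By Lemma \ref{lem:deform}(1),
\[
\LH^2(M)=\ker\bigl(P(A[M])\to P(A)\bigr)=\Hom_A(e^*\Omega_{P/S},M).
\]
So (D) holds by Proposition \ref{prop:coherent}(3).

Conversely, assume (D) and (E). We check the hypotheses of Theorem \ref{thm:hall}. Condition (1) was noted in \S\ref{sec:basic}, condition (2) is Lemma \ref{lem:deform}(2), and condition (3) is Proposition \ref{prop:effective}. By Lemma \ref{lem:deform}(1), the functor in (4a) is the restriction of $\LH^2$ to $R$-modules. It is coherent by Proposition \ref{prop:coherent}(2). For (4b), send an extension of $R$ by $M$ to the class $\partial\xi\in\LH^3(M)$. This is natural in $M$, and the class vanishes exactly when $\xi$ lifts. Now compose with the embedding of $\LH^3$ in a coherent functor given by Proposition \ref{prop:coherent}(2). Thus $P$ is an algebraic space, locally of finite presentation over $S$.

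To see that $P$ is quasi-separated, we show that $e$ is quasicompact. Let $T$ be affine and of finite type over $S$, and let $\xi\in P(T)$. The zero locus of $\xi$ maps to $T$ by a monomorphism. So it suffices to partition $T$ into finitely many locally closed subschemes, on each of which $\xi$ is either zero or nowhere zero. By noetherian induction, we may assume that $T$ is integral, and we need only treat a dense open subset.

Choose an \'etale map $X'=\spec C\to X_T$ whose image contains $Z_T$, such that $\xi$ is represented by a line bundle $L$ on the preimage $U'$ of $U$. By \eqref{eq:copresent}, $E=\Gamma(U',L)$ is the kernel of a map $C^a\to C^b$, and this description remains valid after base change on $T$. By generic flatness, we may shrink $T$ so that the cokernel of this map is flat over $T$. Then $E$ is flat over $T$, and $E\otimes\kappa(t)=\Gamma(U'_t,L)$ for all $t\in T$. Hence $\xi$ vanishes at $t$ if and only if $E$ is invertible along $X'_t$. The locus where $E$ is not invertible has constructible image in $T$. After shrinking $T$, this image is either empty, in which case $\xi=0$, or all of $T$, in which case $\xi$ is nowhere zero.

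Finally, a quasi-separated group algebraic space that is locally of finite type over a field is a scheme \cite[Tags 08BH and 0B8F]{Stacks}.
\end{proof}

For Theorem \ref{thm:fibrewise} we must deal with the points that are not closed in their fibres.

\begin{lem}\label{lem:RS}
If $x\in X$ is not closed in its fibre and $r(x)\geq 3$, then $x$ is geometrically parafactorial.
\end{lem}
\begin{proof}
Let $x'$ be an $\Omega$-point over $x$, and let $k\subseteq\Omega$ be the algebraic closure of $\kappa(f(x))$. We may assume that $S=\spec k$ and that $X$ is affine. Some function $h$ on $X$ takes a value $t\notin k$ at $x'$. The ring $\widehat{\Orb}_{X_\Omega,x'}$ has depth $r(x)\geq 3$. By Elkik's theorem, a line bundle on its punctured spectrum comes from the henselization. It is therefore defined over a finitely generated extension $K\subseteq\Omega$ of $k$ over which $x'$ is rational. So it suffices to show that every line bundle $L$ on the punctured spectrum of $C=\widehat{\Orb}_{X_K,x'}$ is trivial.

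Let $R$ be the completed local ring of $K\otimes_kK$ at the diagonal. It is a regular local ring with residue field $K$. The two embeddings $\iota_1,\iota_2\colon K\to R$ satisfy $\iota_1(t)\neq\iota_2(t)$, because $K\otimes_kK$ is a noetherian domain. Put $B=\widehat{\Orb}_{X_R,x'}$, so that $B_0=C$. Each $\iota_\nu$ induces a flat local map $C\to B$ that splits $B\to B_0$. The preimage of the closed point under this map is a section $\sigma_\nu$ of $\spec B\to\spec R$. The pullback of $L$ is a line bundle $L^{(\nu)}$ on the complement of $\sigma_\nu$.

The complement of $\sigma_1\cup\sigma_2$ is large, and $L^{(1)}$ and $L^{(2)}$ are isomorphic on it by Lemma \ref{lem:unique}(2). The function $h$ takes different values on the two sections, so the generic point $w$ of $\sigma_1$ does not lie on $\sigma_2$. Thus $L^{(2)}$ is defined on all of $\spec B_w$, and $L^{(1)}$ is trivial on the punctured spectrum of $B_w$. Apply Lemma \ref{lem:descent} to the map $C\to B_w$ induced by $\iota_1$.
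\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibrewise}]
In the situation of Notation \ref{notn:W}, let $w\in W\cap U_B$. Its image in $X$ lies in $U$ and specializes to a point of $Z$. By hypothesis or by Lemma \ref{lem:RS}, this image is geometrically parafactorial. Let $\Omega$ be an algebraic closure of $\kappa(w)$, and $x'$ the resulting $\Omega$-point of $X$. By Lemma \ref{lem:fibre}(1), there is a flat local map $F_w\to\widehat{\Orb}_{X_\Omega,x'}$ under which the punctured spectra correspond. So, by Lemma \ref{lem:descent}, every line bundle on the punctured spectrum of $F_w$ is trivial. Lemma \ref{lem:fibre}(2) now gives (E).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
We may assume that $S$ is affine, and write it as a limit of affine schemes $S_\lambda$ of finite type over $\mathbb{Z}$. For large $\lambda$, the pair $(X,Z)$ descends to $S_\lambda$, together with the flatness of $X$, the finiteness of $Z$, and the hypothesis on $U$ \cite[IV.8, IV.11, IV.17, IV.19]{EGA}. The open set $\{r\geq 2\}$ is compatible with base change and contains $Z$, so it contains $Z_\lambda$ for large $\lambda$. We may thus assume that $S$ is excellent.

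The fibres of $U$ are Cohen--Macaulay, so $r(x)=\dim_xX_{f(x)}\geq 3$ for $x\in U$. Regular local rings of dimension at least $2$ and local complete intersections of dimension at least $4$ are parafactorial \cite[XI.3.13]{SGA2}. The result follows from Theorems \ref{thm:criterion} and \ref{thm:fibrewise}.
\end{proof}

\begin{ex}\label{ex:nodes}
Let $k$ be a field and $S=\spec k[t]$. Let $X\subseteq\mathbb{A}^4_S$ be given by
\[
x_1x_2=x_3\bigl(x_3+x_4(x_4-t)\bigr).
\]
The non-smooth locus is the union of the sections $Z_1=(0,0,0,0)$ and $Z_2=(0,0,0,t)$. The fibres are normal threefold hypersurfaces, so $r=3$ everywhere. The divisorial ideal $(x_1,x_3)$ is invertible away from $Z_1\cup Z_2$, but it needs two generators at the generic point of $Z_2$. Hence $(X,Z_1)$ satisfies (D) but fails (E) for $R=k[[t]]$. Its local Picard functor is therefore not an algebraic space, although all of its fibres are schemes. By Theorem \ref{thm:isolated}, the functor for $(X,Z_1\cup Z_2)$ is an algebraic space.
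\end{ex}

\begin{ex}\label{ex:segre}
Over an algebraically closed field, let $X\subseteq\mathbb{A}^6$ be the cone over the Segre embedding of $\mathbb{P}^1\times\mathbb{P}^2$. Let $Z$ be the vertex, and let $f\colon X\to\mathbb{A}^1$ be a general linear form. The fibre over $0$ is the cone over a smooth cubic scroll, and $U$ is smooth over $\mathbb{A}^1$. So Theorem \ref{thm:isolated} applies. The line bundle $\Orb(1,0)$ defines a section of $P$ that is nonzero over $0$ and zero elsewhere. Thus $P$ is not separated.
\end{ex}

\section{Applications}

\subsection{Semicontinuity and reduction modulo $p$}
Representability allows us to compare the local Picard schemes of different fibres.

\begin{cor}\label{cor:semicontinuity}
Suppose that the conditions of Theorem \ref{thm:criterion} hold.
\begin{enumerate}
\item The function $s\mapsto\dim P_s$ is upper semicontinuous.
\item If $S$ is integral and its generic point $\eta$ has characteristic $0$, then $P_s$ is smooth of dimension $\dim P_\eta$ for all $s$ in a dense open subset.
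\end{enumerate}
\end{cor}
\begin{proof}
The dimension of the group scheme $P_s$ is its dimension at the origin. So (1) is Chevalley's theorem \cite[IV.13.1.3]{EGA}, applied to an \'etale chart of $P$ along the zero section $e$.

For (2), $P_\eta$ is smooth by Cartier's theorem. After shrinking $S$, the coherent sheaf $e^*\Omega_{P/S}$ is therefore free of rank $\dim P_\eta$. This rank is the dimension of the tangent space of each $P_s$ at the origin, while $\dim P_s\geq\dim P_\eta$ by (1).
\end{proof}

For example, take an isolated normal singularity of dimension at least three over a number field. For almost all primes, the local Picard scheme of its reduction is smooth and has the same dimension as in characteristic zero.

\subsection{A Lefschetz theorem}

\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
Let $\Gamma$ be the group in question. The map $P(R)\to P(R^{sh})$ is injective, so we may assume that $R$ is strictly henselian, with residue field $k$. Choose an affine scheme $Y$, \'etale over $P_R$, with a $k$-point $y$ above the origin. Each $\xi\in\Gamma$ lifts to a section $\sigma_\xi$ of $Y$ through $y$.

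Since $R$ is reduced, $\sigma_\xi$ is determined by its values at the finitely many generic points $\eta$ of $\spec R$. The value at $\eta$ lies in the fibre of $Y_\eta\to P_\eta$ over the origin. This fibre is \'etale over $\eta$, and it is quasicompact because $P$ is quasi-separated. So it is finite, and hence so is $\Gamma$.

Let $\xi\in\Gamma$ have order invertible in $k$. By Lemma \ref{lem:deform}(1), the kernel of $P(R_{i+1})\to P(R_i)$ is a $k$-vector space. By induction, $\xi$ vanishes in every $P(R_i)$. As $Y\to P_R$ is \'etale, $\sigma_\xi$ and $\sigma_0$ agree over every $R_i$. By Krull's intersection theorem they are equal, so $\xi=0$.
\end{proof}

\begin{cor}\label{cor:lefschetz}
Let $Y$ be flat and of finite type over a discrete valuation ring $R$, and let $z$ be a closed point of the closed fibre $Y_0$. Suppose that $Y_0$ has depth at least $2$ at $z$, and is smooth of dimension at least $3$ on a punctured neighbourhood of $z$. Then the kernel of
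\[
\Pic(\spec\Orb_{Y,z}\setminus\{z\})\to\Pic(\spec\Orb_{Y_0,z}\setminus\{z\})
\]
is trivial in residue characteristic $0$, and is a finite $p$-group in residue characteristic $p>0$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:descent}, we may assume that $R$ is complete, hence excellent. Let $Z$ be the union of $\{z\}$ and the non-smooth locus. It is quasi-finite over $R$ at $z$. Since $R$ is henselian, we may shrink $Y$ so that $Z$ is finite over $R$, with $z$ as its only closed point, and so that Theorem \ref{thm:isolated} applies to $(Y,Z)$.

By Lemma \ref{lem:hensel}, a line bundle $L$ on the punctured spectrum of $\Orb_{Y,z}$ defines a class in $P(R)$. If this class is zero, then $L$ is trivial away from $Z$ by Lemma \ref{lem:descent}. It is then trivial, because $Y$ has depth at least $2$ along $Z$. The class of $L$ always vanishes at the generic point of $\spec R$, since $L$ is defined along the generic fibre of $Z$. If $L$ lies in the kernel, its class also vanishes at the closed point. So the kernel embeds in the group of Theorem \ref{thm:lefschetz}.
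\end{proof}

\subsection{Divisor classes in proper families}
We use the following consequence of \cite[Thm.~1.3]{HR19}. If $Y\to T$ is proper, flat and of finite presentation, then the stack of sections of a $\Gm$-gerbe on $Y$ is algebraic and locally of finite presentation over $T$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\mathcal{P}$ be the stack of line bundles on $U$. Taking local classes defines a morphism $\mathcal{P}\to P$. As $P$ is an algebraic space, locally of finite presentation over $S$, it suffices to treat the fibre product $\mathcal{P}\times_PT$ for a scheme $T$ and a class $\xi\in P(T)$.

For $X'$ \'etale over $X_T$, consider the groupoid of line bundles on $X'\times_XU$ whose local class is $\xi$. These groupoids form a gerbe $\mathcal{G}$ on $X_T$, banded by $j_{T*}\Gm=\Gm$. For $T'\to T$, pullback of line bundles gives a morphism from the base change of $\mathcal{G}$ to the gerbe attached to $\xi|_{T'}$. This morphism respects the bands, so it is an equivalence. Hence $\mathcal{P}\times_PT$ is the stack of sections of $\mathcal{G}$. It is therefore algebraic and locally of finite presentation over $T$.
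\end{proof}

\end{document}
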